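\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\k}{\kappa}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Instabilities in the Whitham equation]{Modulational and crest instabilities in\\ the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral stability of periodic traveling waves of the Whitham equation near both ends of the bifurcation branch. At small amplitude, an analytic curve separates stable waves from modulationally unstable ones, and waves at the critical wave number are unstable. At large amplitude we count the unstable eigenvalues. For every wave number and every Floquet exponent, the number of growth rates above a given threshold is an explicit logarithm, up to an error bounded by an absolute constant. In particular, all waves near the highest one are unstable to perturbations of every wavelength.
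\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the {\em Whitham equation} \cite{W} for surface water waves, normalized as
\begin{equation}\label{E:whitham}
\partial_tu+\M\partial_xu+\partial_x(u^2)=0,\qquad
\widehat{\M f}(\xi)=\alpha(\xi)\widehat f(\xi),\quad \alpha(\xi)=\sqrt{\frac{\tanh\xi}{\xi}}.
\end{equation}
By a {\em wave} with wave number $\k>0$ we mean a solution $\phi(x-ct)$, where $\phi$ is smooth, even, $2\pi/\k$-periodic, nonconstant, nonincreasing on $[0,\pi/\k]$, and $2\phi<c$. Let
\[
V=c-2\phi,\qquad \e=V(0)=\min V .
\]
Both are invariant under Galilean transformations, and $0<\e<\alpha(\k)$ by Lemma~\ref{L:bounds}. Ehrnstr\"om and Wahl\'en \cite[Section~6]{EW} constructed, for every $\k$, a global curve of waves. It starts at zero amplitude, where $\e=\alpha(\k)$, and $\e\to0$ along a sequence on it, which converges to a highest, cusped wave.

The linearization of \eqref{E:whitham} about a wave is
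\[
\partial_tv=\L v:=\partial_xLv,\qquad L=V-\M .
\]
We write $\L_\tau$ and $L_\tau$ for these operators on functions with $v(x+2\pi/\k)=e^{2\pi i\tau}v(x)$, where $|\tau|\le1/2$ is the Floquet exponent. The spectrum of $\L_\tau$ is discrete and symmetric about the imaginary axis, and the union over $\tau$ is the $L^2(\mathbb R)$-spectrum of $\L$. An eigenvalue is {\em unstable} if its real part is positive. A wave is {\em spectrally stable} if no $\L_\tau$ has an unstable eigenvalue. It is {\em modulationally unstable} if, for all small $\tau\neq0$, there is an unstable eigenvalue that tends to zero with $\tau$.

Hur and Johnson \cite{HJ} proved that waves of fixed wave number and sufficiently small amplitude are spectrally stable if $\Gamma(\k)>0$ and modulationally unstable if $\Gamma(\k)<0$, where
\[
\Gamma(z)=3\alpha(z)-2\alpha(2z)-1+z\alpha'(z).
\]
They found numerically that $\Gamma$ has one zero $\k_c\approx1.146$. Maspero and Radakovic \cite{MR}, and then Kaushik and Deconinck \cite{KD}, showed that the unstable spectrum is a figure eight. Clarke, Marangell and Perkins \cite{CMP} justified the modulation equations, and Jin, Liao and Lin \cite{JLL} passed from spectral to nonlinear instability. To our knowledge, stability has been decided rigorously neither at $\k=\k_c$ nor at large amplitude. We treat both cases.

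For small waves we normalize the mean to zero and write $\phi=2a\cos\k x+O(a^2)$, where $a>0$ is the first Fourier coefficient.

\begin{theorem}[Stability boundary]\label{T:small}
The function $\Gamma$ has exactly one positive zero $\k_c$. There is an even analytic function
\[
\k_*(a)=\k_c-\k_2a^2+O(a^4),\qquad \k_2>0,
\]
with the following property. For each $\k_1>0$ there is $a_*>0$ such that, for $\k\ge\k_1$ and $0<a<a_*\alpha(\k)$, the wave is spectrally stable if $\k\le\k_*(a)$ and modulationally unstable if $\k>\k_*(a)$. In particular, small waves with $\k=\k_c$ are modulationally unstable.
\end{theorem}

Numerically, $\k_2\approx24$. Instability of Stokes waves at the critical depth was proved by Berti, Maspero and Ventura \cite{BMV}.

At large amplitude, the computations of Sanford, Kodama, Carter and Kalisch \cite{SKCK} indicate that waves of every wavelength are unstable. Carter \cite{Carter} found that, as the wave steepens, ovals of spectrum appear one after another around the real axis, each containing all Floquet exponents. Our second theorem counts these modes. Let $\omega\approx0.83$ be the positive root of $\Phi(\omega)=1$, where
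\begin{equation}\label{def:Phi}
\Phi(\xi)=\frac4\pi\sum_{j=0}^\infty\binom{4j}{2j}\frac1{16^{j}}\,\frac{2j+1/4}{\xi^2+(2j+1/4)^2}
\end{equation}
decreases from $\Phi(0)>1$ to zero. Let $N_\tau(\gamma)$ be the number of eigenvalues of $\L_\tau$ with $\re\lambda>\gamma$, counted with algebraic multiplicity.

\begin{theorem}[Number of unstable modes]\label{T:large}
There is an absolute constant $C$ such that, for every $\k>0$, every wave with $\e\le1/2$, every $\tau$ and every $\gamma\ge0$,
\begin{equation}\label{E:count}
\Big|N_\tau(\gamma)-\frac{2\omega}{\pi}\log_+\frac{\min\{\alpha(\k),1/\gamma\}}{\e}\Big|\le C .
\end{equation}
Every unstable eigenvalue satisfies $\re\lambda\le C/\e$, and all but at most $C$ of them satisfy $|\im\lambda|\le C/\alpha(\k)$. For $\tau=0$ they are all real.
\end{theorem}

The error in \eqref{E:count} is of optimal order, because $N_\tau$ is an integer.

\begin{corollary}[Instability near the highest wave]\label{C:large}
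There are absolute constants $\eta,C>0$ such that every wave with $\e\le\eta\,\alpha(\k)$ is unstable for every Floquet exponent. The $j$-th largest real part of an eigenvalue of $\L_\tau$ lies between two absolute multiples of
\[
\e^{-1}e^{-j\pi/(2\omega)}\qquad\text{for}\quad 1\le j\le\frac{2\omega}{\pi}\log\frac{\alpha(\k)}{\e}-C .
\]
\end{corollary}

Thus the stability found in \cite{HJ} for $\k<\k_c$ is lost along every branch.

The closest earlier results concern Stokes waves. Their crest instabilities were computed in \cite{LHT}. Plotnikov \cite{P} proved that the Morse index is unbounded near the extreme wave, and Shargorodsky \cite{S} made this quantitative. Li and Yang \cite{LY} recently proved, in deep water, that each rescaled growth rate of fixed rank converges to a limit independent of the Floquet exponent. They also gave a logarithmic lower bound for the number of such limits. Like them, we use reflection symmetry, which is a classical device (see \cite{G}), and control odd functions by the translation mode. We do not identify limits. On the other hand, \eqref{E:count} is two-sided, has the exact constant, and is uniform in all parameters.

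The exact constant comes from showing that $V\approx\sqrt{\pi x/2}$ for $\e^2\ll x\ll\alpha(\k)^2$, with a power rate. For highest waves, the corresponding limit as $x\to0$ is due to Ehrnstr\"om, M{\ae}hlen and Varholm \cite{EMV}. Our argument is different and rests on Jensen's inequality.

The two theorems leave a gap. We do not prove that waves of intermediate amplitude with $\k\ge\k_c$ are unstable. Nor do we prove Carter's conjecture that the Hamiltonian oscillates along the branch.

\subsection*{Notation}
Let $p=\pi/\k$ and $\ell=\min\{1,p\}$, so that $\ell\asymp\alpha(\k)^2$. In Sections~\ref{S:waves} and~\ref{S:large}, the letter $C$ and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to absolute constants. Even and odd periodic functions are identified with their restrictions to $(0,p)$, where inner products are taken. The number of negative directions of a quadratic form $Q$ is $\ind Q$. Finally, $A=\sqrt{\pi/2}$.

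\section{Properties of periodic traveling waves}\label{S:waves}

Write $\M f=K*f$ and $K_0(x)=(2\pi|x|)^{-1/2}$. We quote from \cite[Section~2]{EW} that $K-K_0$ is real analytic and that
\begin{equation}\label{E:stieltjes}
K(x)=\int_{\pi/2}^\infty e^{-s|x|}\,d\nu(s),\qquad
\alpha(\xi)=\int_{\pi/2}^\infty\frac{2s}{s^2+\xi^2}\,d\nu(s)
\end{equation}
for a positive measure $\nu$. Hence $|K^{(j)}(x)|\lesssim|x|^{-1/2-j}e^{-|x|}$ for $j\le2$, and the reverse bound holds for $|x|\le2$.

Let $K_p=\sum_jK(\cdot+2pj)$. Since $K$ is convex, $K_p'$ is an alternating series, and
\[
|K'(t)|-|K'(2p-t)|\le-K_p'(t)\le|K'(t)|\qquad(0<t<p).
\]
Integration gives $K(t)-2K(p)\le K_p(t)-K_p(p)\le K(t)$. On $(0,p)^2$ the kernels
\[
k_-=K_p(x-y)-K_p(x+y),\qquad k_+=K_p(x-y)+K_p(x+y)-2K_p(p)
\]
represent $\M$ on odd functions and on even functions of mean zero, respectively. By the preceding inequalities,
\begin{gather}
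0<k_-\le K(x-y),\qquad k_-\gtrsim\frac{\min\{x,y\}}{\max\{x,y\}^{3/2}}\quad\text{for }x,y\le\ell/4,\label{E:k-}\\
0\le k_+\le2K(x-y),\qquad |k_+-k_0|\lesssim\ell^{-1/2}\quad\text{for }x,y\le\ell/2,\label{E:k+}
\end{gather}
where $k_0=K_0(x-y)+K_0(x+y)$.

A wave satisfies
\begin{equation}\label{E:profile}
VV'=\M V'.
\end{equation}
Therefore $V'>0$ on $(0,p)$ by \eqref{E:k-}. Every odd function $\varphi=V'\zeta$ then satisfies
\begin{equation}\label{E:ground}
\langle L\varphi,\varphi\rangle=\frac12\int_0^p\!\!\int_0^pk_-(x,y)V'(x)V'(y)|\zeta(x)-\zeta(y)|^2\,dx\,dy\ge0 .
\end{equation}

\begin{lemma}[A priori bounds]\label{L:bounds}
Every wave satisfies $\e<\alpha(\k)$ and
\[
V(x)^2\asymp\e^2+\min\{x,\ell\},\qquad V(x)V'(x)\lesssim1\qquad(0\le x\le p).
\]
There is an absolute $\eta_0>0$ such that, if $\e^2\le\eta_0\ell$, then $V'(x)\gtrsim x(x+\e^2)^{-3/2}$ for $0<x\le\ell/4$.
\end{lemma}

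We call a wave {\em steep} if $\e^2\le\eta_0\ell$.

\begin{proof}
Testing \eqref{E:profile} with $\sin\k x$ gives $\e<\alpha(\k)$. Apply \eqref{E:ground} to the indicator of $(x/2,x)$. By \eqref{E:k-} we obtain $V(x)\gtrsim\sqrt x$ for $x\le\ell/4$. Monotonicity gives the lower bound for $V$ on $[0,p]$.

Let $S=\max VV'$, so that $V^2$ has Lipschitz constant $2S$. Since $V$ is even,
\[
|V(x+y)-V(x-y)|\le\min\big\{4Sy/V(x),\ 2\sqrt{S\min\{x,y\}}\big\}.
\]
By \eqref{E:profile}, $VV'(x)=\int_0^\infty|K'(y)|(V(x+y)-V(x-y))\,dy$. Split this integral at $y=V(x)^2/S$, and use $\min\{x,1\}\lesssim V(x)^2$. The result is $S\lesssim\sqrt S(1+\log_+S)$. Hence $S\lesssim1$ and $V^2\le\e^2+Cx$. Moreover
\[
\tfrac12(V(p)^2-\e^2)=\M V(p)-\M V(0)\le V(p)-\e,
\]
so $V\le2$. This proves the upper bounds.

These bounds provide $\vartheta\in(0,1)$ and $C_0$ such that $V(y)-V(\vartheta y)\gtrsim\sqrt y$ for $C_0\e^2\le y\le\ell/4$. Let $\eta_0=1/(4C_0)$, with $C_0\geq2$, and $y=\max\{x,C_0\e^2\}$. Then $VV'(x)\ge\int_{\vartheta y}^yk_-(x,z)V'(z)\,dz\gtrsim x/y$.
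\end{proof}

\begin{lemma}[Hardy inequality]\label{L:hardy}
For a steep wave and odd $\varphi$,
\[
\int_0^pV\varphi^2\lesssim\langle L\varphi,\varphi\rangle+\int_{\ell/8}^pV\varphi^2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi_1$ be the part of $\varphi$ on $(0,\vartheta\e^2)$ and $\varphi_2=\varphi-\varphi_1$. For a small absolute $\vartheta$, \eqref{E:k-} gives $\langle\M\varphi_1,\varphi_1\rangle\le\frac14\int V\varphi_1^2$. Also $\langle\M\varphi_2,\varphi_2\rangle\le\int V\varphi_2^2$ by \eqref{E:ground}. Since $\M\ge0$,
\[
\int V\varphi^2\le\langle L\varphi,\varphi\rangle+\frac12\int V\varphi_1^2+2\int V\varphi_2^2 .
\]
It therefore suffices to estimate $\int V\varphi_2^2$.

Consider the intervals $I_j=2^{-j}(\ell/8,\ell/4)$, $j\ge0$, that meet $(\vartheta\e^2,p)$. On them $V\asymp x^{1/2}$ and $V'\asymp x^{-1/2}$. Let $Z_j$ be $|I_j|^{1/4}$ times the root mean square of $\zeta=\varphi/V'$ on $I_j$, so that $Z_j^2\asymp\int_{I_j}V\varphi^2$. Let $\mathcal E_j$ be the part of the integral in \eqref{E:ground} over $I_j\times I_{j+1}$. By \eqref{E:k-} and the triangle inequality,
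\[
Z_{j+1}\le2^{-1/4}Z_j+C\mathcal E_j^{1/2}.
\]
Hence $\sum Z_j^2\lesssim Z_0^2+\langle L\varphi,\varphi\rangle$.
\end{proof}

The next lemma is needed only for uniformity as $\k\to0$.

\begin{lemma}[Long waves]\label{L:long}
There are absolute constants $R>1$ and $c_0>0$ such that $V(R)\ge1+c_0$ whenever $\e\le1/2$ and $p\ge R$.
\end{lemma}

\begin{proof}
Let $k(x)=\int_{|x|}^\infty(y-|x|)K(y)\,dy$ and $F=k*V'$. By \eqref{E:profile},
\[
\tfrac12(V-1)^2=B+F'
\]
for a constant $B$. The function $F$ is odd, and $\int_0^p(|F|+|F'|)\lesssim1$.

Since $V^2\le1/4+Cx$, we have $\int_0^1\frac12(V-1)^2\ge c_1$ for an absolute $c_1>0$. If $R'$ is large, then $|F(x_1)|\le c_1/2$ at some $x_1\in[1,R']$. Integrating over $(0,x_1)$ gives $B\ge c_2:=c_1/(2R')$.

If $R\ge R'$ is large, then $|F'(x_2)|\le c_2/2$ at some $x_2\in[R/2,R]$. Thus $(V(x_2)-1)^2\ge c_2$. On the other hand, \eqref{E:ground} for the indicator of $(0,x_2)$ gives $x_2V(x_2)\ge x_2-C$. For large $R$ this forces $V(x_2)\ge1+\sqrt{c_2}$.
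\end{proof}

\begin{proposition}[Profile near the crest]\label{P:crest}
There is an absolute $\delta\in(0,1/4]$ such that every wave satisfies
\[
\Big|\frac{V(x)}{A\sqrt x}-1\Big|\lesssim\Big(\frac{\e^2}{x}\Big)^{\delta}+\Big(\frac x\ell\Big)^{\delta}\qquad(\e^2\le x\le\ell/4).
\]
\end{proposition}

\begin{proof}
For waves that are not steep this follows from Lemma~\ref{L:bounds}. Otherwise put $t=\log x$ and $I=[\log\e^2,\log(\ell/4)]$, and let $d(t)$ be the distance from $t$ to $\partial I$. Introduce
\[
P_0(t)=\tfrac12e^{-t/2}\mathbf 1_{t>0},\qquad P(t)=\tfrac1\pi\big(|e^t-1|^{-1/2}-(e^t+1)^{-1/2}\big).
\]
Both are probability densities; for $P$ this is the elementary integral $\int_0^\infty(|1-r|^{-1/2}-(1+r)^{-1/2})r^{-1/2}dr=\pi$. The tails of $P$ are $O(e^{-|t|})$.

Let $q=2A^{-1}\sqrt xV'(x)$ on $I$ and $q=1$ elsewhere, and let $g=P_0*q$. Then $q\asymp g\asymp1$ and $g+2\dot g=q$. On $I$ the function $V/(A\sqrt x)$ solves the same differential equation, so it differs from $g$ by $O(e^{-d/2})$. We claim that
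\begin{equation}\label{E:log}
gq=P*q+E,\qquad|E|\lesssim e^{-d/2}\quad\text{on }\mathbb R .
\end{equation}
Off $I$ this is clear. On $I$ we write \eqref{E:profile} as
\[
VV'(x)=\int_0^\infty(K(x-y)-K(x+y))V'(y)\,dy.
\]
The part $y>\ell$ is $O(x/\ell)$, because the kernel there is $O(xy^{-3/2})$ and $V$ has variation $O(\sqrt\ell)$ on each interval of length $\ell$. For $y<\ell$, replacing $K$ by $K_0$ costs $O(x)$, because $K-K_0$ is smooth and even. There $V'(y)\lesssim y^{-1/2}$, so the values $\log y\notin I$ contribute $O(e^{-d})$. Changing variables gives \eqref{E:log}.

Put $r=q-1$ and $h=g-1=P_0*r$. Fix $t_0\in I$ and let
\[
\chi(t)=e^{-\delta|t-t_0|},\qquad X=\int\chi|r|,\qquad Z=\int\chi e^{-d/2}\lesssim e^{-\delta d(t_0)} .
\]
Until $\delta$ is chosen, constants are independent of $\delta\le1/4$. For $k=P$ or $k=P_0$,
\begin{equation}\label{E:comm}
\|\chi(k*f)-k*(\chi f)\|_{L^1}\lesssim\delta\|\chi f\|_{L^1}.
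\end{equation}
Jensen's inequality and \eqref{E:log} give $\log g+\log q\ge P*\log q-C|E|$. By \eqref{E:comm},
\[
\int\chi\log g\ge-C(\delta X+Z).
\]
Next, $gq=g^2+\frac{d}{dt}(g^2)$. Integrating \eqref{E:log} against $\chi$, and using \eqref{E:comm} and $|\dot\chi|\le\delta\chi$, gives
\[
\int\chi(g^2-g)\le C(\delta X+Z).
\]
Since $g^2-g-\log g\ge(g-1)^2$, we conclude that
\begin{equation}\label{E:entropy}
\int\chi h^2\lesssim\delta X+Z .
\end{equation}

Equation \eqref{E:log} also reads $r+P_0*r-P*r=E-hr$. The symbol $1+\widehat P_0-\widehat P$ has positive real part. By Wiener's lemma, the operator on the left is invertible on $L^1(\mathbb R)$. Apply this to $\chi r$, and use \eqref{E:comm}, \eqref{E:entropy} and the boundedness of $r$:
\[
X\lesssim\delta X+Z+\int\chi|hr|\lesssim\delta X+Z+(\delta X+Z)^{1/2}X^{1/2}.
\]
For small $\delta$ we obtain $X\lesssim Z$. Finally $|h(t_0)|\le X\lesssim e^{-\delta d(t_0)}$.
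\end{proof}

\section{The stability boundary at small amplitude}\label{S:small}

\subsection{The zero of the index}
With $y(z)=2z/\sinh2z$, differentiation gives
\begin{equation}\label{E:deriv}
-z\alpha'=\frac\alpha2(1-y),\qquad
-\frac z2(z\alpha)''=\frac\alpha8\big(1-y^2+2y(2z\coth2z-1)\big)>0 .
\end{equation}
By \eqref{E:stieltjes}, $\Gamma(z)/z^2=\int2s^{-3}f(z^2/s^2)\,d\nu(s)$, where
\[
f(u)=\frac{3-7u-4u^2}{(1+u)^2(1+4u)},\qquad f'(u)=\frac{16u^3+40u^2-37u-25}{(1+u)^3(1+4u)^2}.
\]
The numerator of $f'$ is convex on $[0,1]$ and negative at both ends. Hence $\Gamma(z)/z^2$ has a negative derivative on $(0,\pi/2]$. For $z\ge\pi/2$ we have $\alpha(z)<0.8$, $y<0.28$ and $\alpha(2z)\ge\alpha(z)/\sqrt2$, so
\[
\Gamma(z)\le\alpha(z)(5/2-\sqrt2+y/2)-1<0 .
\]
Direct evaluation gives $\Gamma(1.14)>0.001$ and $\Gamma(1.15)<-0.0009$. Thus $\Gamma$ has exactly one positive zero $\k_c\in(1.14,1.15)$, and $\Gamma'(\k_c)<0$.

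\subsection{Reduction of the Bloch operators}
Let $\k$ range over a compact subset of $(0,\infty)$. Put
\[
m(\xi)=\alpha(\k\xi),\quad m_n=m(n),\quad\sigma_n=-nm'(n),\quad D_n=m_1-m_n .
\]
The small waves $\phi=\sum a_ne^{in\k x}$, with $a_0=0$ and $a_{\pm1}=a$, depend analytically on $(a,\k)$; see \cite[Section~2]{HJ}. They solve $(c-m_n)a_n=\sum_ja_ja_{n-j}$ for $n\ne0$. Hence $a_n=O(a^{|n|})$ and, with relative errors $O(a^4)$ in $c$, $a_2$ and $O(a^2)$ in $a_3$,
\begin{equation}\label{E:stokes}
c\approx m_1+\frac{2a^2}{D_2},\qquad
a_2\approx\frac{a^2}{D_2}\Big(1+\frac{4a^2}{D_2D_3}-\frac{2a^2}{D_2^2}\Big),\qquad
a_3\approx\frac{2a^3}{D_2D_3}.
\end{equation}

For $\tau\ne0$, the number $\lambda=i\k\tau s$ is an eigenvalue of $\L_\tau$ exactly when the matrix
\[
T_{nj}=\Big(c-m(n+\tau)-\frac{s\tau}{n+\tau}\Big)\delta_{nj}-2a_{n-j}\qquad(n,j\in\mathbb Z)
\]
has a kernel. Since $T_{00}=c-m(\tau)-s$, it is analytic at $\tau=0$. For $s$ near $\sigma_1$ and small $a,\tau$, the block with $n,j\ne\pm1$ is invertible. In the even and odd basis, the Schur complement on the modes $\pm1$ has the form
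\[
\begin{pmatrix}E&\tau G\\ \tau G&\tau^2H\end{pmatrix},
\]
where $E,G,H$ are real analytic in $(s,\tau^2,a^2,\k)$. Indeed, the parities follow from the symmetries $(n,\tau)\mapsto(-n,-\tau)$ and $(a,x)\mapsto(-a,x+p)$. The last entry vanishes at $\tau=0$, because the odd vector $\psi=(na_n/a)$ then lies in the kernel of $T$ for every $s$.

At $a=0$ we have
\[
E=\tau^2H,\qquad G=\sigma_1-s+O(\tau^2),\qquad H=s-\tfrac12m''(1)+O(\tau^2).
\]
Let $H_0=\sigma_1-\frac12m''(1)$. This is the second quantity in \eqref{E:deriv} at $z=\k$, so $H_0>0$.

The function $EH-G^2$ equals $-(s-\sigma_1)^2$ at $a=\tau=0$. It therefore has two zeros near $\sigma_1$, and a nondegenerate real maximum in $s$, whose value $\Delta(\tau^2,a^2,\k)$ is analytic. The two zeros are real and distinct if $\Delta>0$, and nonreal if $\Delta<0$. Moreover
\begin{equation}\label{E:mono}
\Delta(0,0,\k)=0,\qquad\partial_{\tau^2}\Delta(0,0,\k)=H_0^2>0 .
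\end{equation}

Now let $\tau=0$ and $d=1-c+s$. Eliminate the mode $n=0$, and index even and odd vectors by $n\ge1$. The even block of $T$ is then the odd block plus the matrix
\[
B_{nj}=8a_na_j/d-4a_{n+j}.
\]
The odd block annihilates $\psi$, and $(B\psi)_n=O(a^3)$ in $\ell^2(n\ge2)$. So the even vector $v$ that has $v_1=1$ and solves the equations with $n\ge2$ is $\psi+O(a^3)$. It follows that $E=\langle B\psi,\psi\rangle+O(a^6)$, and that $G=\sum_{n\ge1}(\sigma_n-s)v_n\psi_n/n$. By \eqref{E:stokes},
\begin{align}
E&=\frac{8a^2}{d}\Big(1+\frac{4a^2}{D_2^2}\Big)-\frac{4a^2}{D_2}\Big(1-\frac{2a^2}{D_2^2}+\frac{12a^2}{D_2D_3}\Big)+O(a^6),\label{E:E}\\
G&=\sigma_1-s+2(\sigma_2-s)a^2/D_2^2+O(a^4).\label{E:G}
\end{align}
Let $d_0=1-m_1+\sigma_1>0$, so that $\Gamma(\k)=2D_2-d_0$. Then
\begin{equation}\label{E:Delta}
\Delta(0,a^2,\k)=a^2\widetilde\Delta(a^2,\k),\qquad
\widetilde\Delta(0,\k)=H_0\Big(\frac8{d_0}-\frac4{D_2}\Big)=\frac{4H_0\Gamma(\k)}{d_0D_2}.
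\end{equation}

At $\k=\k_c$ put $s=\sigma_1+a^2t$. Then $d=2D_2+a^2(t-2/D_2)+O(a^4)$, and \eqref{E:E}, \eqref{E:G} give
\[
\frac{EH-G^2}{a^4}=\frac{4H_0}{D_2^3}\Big(7-\frac{12D_2}{D_3}\Big)-\frac{2H_0}{D_2^2}\,t-\Big(t-\frac{2(\sigma_2-\sigma_1)}{D_2^2}\Big)^2+O(a^2).
\]
Maximizing in $t$, we find
\begin{equation}\label{E:critical}
\partial_{a^2}\widetilde\Delta(0,\k_c)=\frac{H_0}{D_2^4}\Big(H_0-4(\sigma_2-\sigma_1)+4D_2\Big(7-\frac{12D_2}{D_3}\Big)\Big).
\end{equation}
For $1.14\le\k\le1.15$, monotonicity and evaluation at the endpoints give
\begin{gather*}
0.8432<m_1<0.8453,\qquad0.6527<m_2<0.6554,\qquad m_3>0.5378,\\
0.4658<y(\k)<0.4714,\qquad y(2\k)<0.0955,\qquad2\k\coth2\k<2.347 .
\end{gather*}
By \eqref{E:deriv}, $H_0<0.22$, $\sigma_2-\sigma_1>0.069$ and $12D_2/D_3>7.3$. Hence \eqref{E:critical} is negative.

\subsection{Proof of Theorem~\ref{T:small}}
The implicit function theorem defines $\k_*(a)$ by $\widetilde\Delta(a^2,\k_*(a))=0$. We have $\k_2>0$, because $\Gamma'(\k_c)$ and \eqref{E:critical} are both negative. For $\k$ in a compact set and $a$ small, $\widetilde\Delta$ has the sign of $\k_*(a)-\k$. If $\k>\k_*(a)$, then $\Delta<0$ for small $\tau$, and the wave is modulationally unstable.

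Suppose that $\k\le\k_*(a)$. We first bound the unstable eigenvalues, as in the Krein signature argument of \cite{HJ}. An unstable eigenfunction satisfies $\langle Lv,v\rangle=0$. Its Fourier modes with $|n|\le1$ are $O(\|v\|/|\lambda|)$, while $L_\tau$ is uniformly positive on the other modes for small $a$. So unstable eigenvalues lie in a fixed bounded set.

At $a=0$ the eigenvalues are $i\k\Omega(n+\tau)$, where $\Omega(\xi)=\xi(m_1-m(\xi))$. This function is odd, vanishes at $0$ and $1$, and is strictly convex on $(0,\infty)$ by \eqref{E:deriv}. For $0<\tau<1$ the positive values are therefore
\[
\Omega(\tau-1)<\Omega(\tau+1)<\Omega(\tau+2)<\cdots,
\]
and the negative ones are likewise distinct. The only multiple eigenvalue is thus the triple zero at $\tau=0$. Simple eigenvalues stay on the imaginary axis for small $a$, by symmetry.

It remains to consider the three small eigenvalues for $|\tau|\le\tau_0$, with $\tau_0$ small and independent of $a$. By \eqref{E:mono}, $\Delta>0$ for $\tau\ne0$. So two of them are imaginary and distinct, and the third is imaginary by symmetry. The case $\tau=0$ follows by continuity. Hence the wave is spectrally stable.

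Finally let $\k\to\infty$, and divide $T$, $c$, $s$ and $a_n$ by $\alpha(\k)$. Since $\psi_0=0$, the values of $E,G,H$ at $\tau=0$ depend on the mode $n=0$ only through $\alpha(\k)/d$, which tends to zero. The symbol $m/\alpha(\k)$ and its derivatives converge uniformly on $|\xi|\ge1/2$ to $|\xi|^{-1/2}$ and its derivatives. The expansions at $\tau=0$ are therefore uniform, and the rescaled right side of \eqref{E:Delta} has a negative limit. So $\Delta(0,a^2,\k)<0$ for all large $\k$ and $0<a<a_*\alpha(\k)$, and these waves are modulationally unstable.\qed

\section{Instability at large amplitude}\label{S:large}

Throughout this section $\e\le1/2$. For $\gamma\ge0$ let
\[
b=\min\{\ell,\gamma^{-2}\},\qquad\Lambda(\gamma)=\log_+(b/\e^2).
\]
Since $\ell\asymp\alpha(\k)^2$, estimate \eqref{E:count} says that $N_\tau(\gamma)=\frac\omega\pi\Lambda(\gamma)+O(1)$.

\subsection{Morse indices}
For even $v$ of mean zero put $W(x)=\int_0^xv$ and
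\[
Q_\gamma(v)=\langle Lv,v\rangle+\gamma^2\int_0^pW^2/V .
\]

\begin{proposition}[Morse indices]\label{P:morse}
We have $\ind Q_\gamma=\frac\omega\pi\Lambda(\gamma)+O(1)$. The same holds for the restriction of $Q_\gamma$ to functions supported in $[0,\ell/16]$. Moreover $\ind L_\tau\le\frac\omega\pi\Lambda(0)+O(1)$ for every $\tau$.
\end{proposition}

\begin{proof}
By monotonicity in $\gamma$ we may assume that $\gamma\le1/\e$, so that $\e^2\lesssim b$. Let
\[
w(x)=(\e^2/x)^\delta+(x/b)^\delta,\qquad J=(R_0\e^2,\,b/R_0).
\]
The interval $J$ may be empty. On $L^2(J)$ define
\[
q_\pm(v)=A\int_J\sqrt x\,(1\pm C_1w)v^2-\iint_{J\times J}k_0(x,y)v(x)v(y).
\]
Here $C_1$ is a large absolute constant, determined in Steps 2 and 3 independently of $R_0$. Then $R_0\ge16$ is fixed so large that $C_1w$ is small on $J$.

\smallskip
{\em Step 1: the model forms.} We show that
\begin{equation}\label{E:model}
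\ind q_+\ge\tfrac\omega\pi\Lambda-C,\qquad\ind q_-\le\tfrac\omega\pi\Lambda+C .
\end{equation}
Put $v=x^{-3/4}f(t)$ with $t=\log x$, and $I=\log J$. Then $|I|=\Lambda+O(1)$, $\int_Iw\,dt\lesssim1$, and
\[
q_\pm/A=\int_I(1\pm C_1w)f^2-\langle\Phi(-i\partial_t)f,f\rangle .
\]
Indeed, the convolution kernel is $\frac1\pi(|2\sinh\frac t2|^{-1/2}+(2\cosh\frac t2)^{-1/2})$, and its binomial expansion in $e^{-|t|}$ gives \eqref{def:Phi}.

There are $d_1,d_2>0$ and $\theta\in[0,1)$ such that
\[
\frac{\omega^2+d_1}{\xi^2+d_1}\le\Phi(\xi)\le\theta+(1-\theta)\frac{\omega^2+d_2}{\xi^2+d_2}.
\]
For the left inequality, write $s_j=2j+1/4$ and
\[
\Phi(\xi)=\sum_j\pi_j\Big(1+\frac{\xi^2-\omega^2}{\omega^2+s_j^2}\Big)^{-1},\qquad \pi_j>0,\quad\sum_j\pi_j=1,
\]
and apply Jensen's inequality. For the right one take $d_2=1/16$. As a function of $(\xi^2+d_2)^{-1}$, $\Phi$ is increasing and concave and vanishes at zero, so it lies below its tangent at $\xi=\omega$.

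It thus suffices to find the index of
\[
\int_Irf^2-(\omega^2+d)\langle(d-\partial_t^2)^{-1}f,f\rangle,\qquad r=1+O(w)\ge1/2,\quad d\in\{d_1,d_2\}.
\]
By the Birman--Schwinger principle, this is the number of negative eigenvalues of $-\partial_t^2+d-(\omega^2+d)\mathbf 1_I/r$ on $\mathbb R$. The potential is positive off $I$ and equals $-\omega^2+O(w)$ on $I$. The Pr\"ufer angle of a zero energy solution has derivative $\omega+O(w)$ on $I$. Sturm's oscillation theorem gives $\omega|I|/\pi+O(1)$ eigenvalues, which proves \eqref{E:model}.

\smallskip
{\em Step 2: the lower bound.} Let $v$ have mean zero and support in $\overline J$. Then $\int W^2/V\lesssim b^{1/2}\|v\|_{L^1}^2$. By the Cauchy--Schwarz inequality,
\[
b^{-1/2}\|v\|_{L^1}^2\lesssim\int\sqrt x\,wv^2 .
\]
Since $\gamma^2\le1/b$, Proposition~\ref{P:crest} and \eqref{E:k+} give $Q_\gamma(v)\le q_+(v)$. This proves both lower bounds.

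\smallskip
{\em Step 3: the upper bound.} We first treat the region far from the crest. Let $v$ be even with mean zero, and suppose that $V\ge V_1$ on its support. By Lemma~\ref{L:bounds}, $V$ is a Muckenhoupt $A_2$ weight with an absolute constant. The periodic Hilbert transform $\mathcal H$ is therefore uniformly bounded on $L^2(V\,dx)$; see \cite{HMW}. Since $\alpha(\xi)\le|\xi|^{-1/2}$,
\[
\langle\M v,v\rangle\le\|v\|\,|\langle W,\mathcal Hv\rangle|^{1/2}
\lesssim V_1^{-1/2}\Big(\int Vv^2\Big)^{3/4}\Big(\int W^2/V\Big)^{1/4}.
\]
Consequently
\begin{equation}\label{E:interp}
\langle\M v,v\rangle\le\tfrac12\int Vv^2+CV_1^{-2}\int W^2/V .
\end{equation}
Let $J'=(RR_1b,p)$, possibly empty, with $R$ from Lemma~\ref{L:long} and $R_1$ large. Impose on $v$ the single condition that $v_{J'}=\mathbf 1_{J'}v$ has mean zero. We claim that, for an absolute $c_3\in(0,1)$,
\begin{equation}\label{E:far}
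\langle k_+v_{J'},v_{J'}\rangle\le(1-c_3)\int_{J'}Vv^2+\gamma^2\int_0^pW^2/V .
\end{equation}
If $R_1b\le\ell$, then $b=\gamma^{-2}$ and $V^2\gtrsim R_1\gamma^{-2}$ on $J'$, so \eqref{E:interp} applies. Otherwise $J'\subset(R\ell,p)$. If this interval is nonempty, then $\ell=1$, and we use Lemma~\ref{L:long} and $\M\le1$.

Now consider the remainder
\[
e=k_+-\mathbf 1_{J\times J}k_0-\mathbf 1_{J'\times J'}k_+ ,
\]
and the weight $\rho$ equal to $wV$ on $J$ and to $V$ elsewhere. We claim that the operator with kernel $e(x,y)/\sqrt{\rho(x)\rho(y)}$ is the sum of an operator of norm at most $c_3/2$ and one of bounded Hilbert--Schmidt norm.

On $J\times J$ the Hilbert--Schmidt norm is $\lesssim\ell^{-1/2}\int_J\rho^{-1}\lesssim1$, by \eqref{E:k+}. Elsewhere $|e|\le2K(x-y)$. Up to exchanging $x$ and $y$, the rest of the support is covered by the two sets
\[
\{x\le R_0\e^2\},\qquad\{x\le RR_1b,\ y\ge b/R_0\}.
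\]
Let $r=\e^2$ on the first and $r=b$ on the second. In both cases $x\lesssim r$, and Lemma~\ref{L:bounds} gives
\[
\rho(z)\gtrsim r^{1/2}\min\big\{(z/r)^{3/4},(\min\{z,\ell\}/r)^{1/4}\big\}\qquad(0<z<p).
\]
Where $|x-y|\le\vartheta r$, with $\vartheta$ small, we have $\rho(x),\rho(y)\gtrsim r^{1/2}$. Schur's test bounds the norm of this part by $C\sqrt\vartheta$, and we fix $\vartheta$ accordingly. Where $|x-y|>\vartheta r$, we use
\[
\int_0^{Cr}\frac{dx}{\rho(x)}\lesssim r^{1/2},\qquad
\sup_{x\le Cr}\int_{|x-y|>\vartheta r}\frac{K(x-y)^2}{\rho(y)}\,dy\lesssim r^{-1/2},
\]
which bound the Hilbert--Schmidt norm. This proves the claim.

It follows that $\langle ev,v\rangle\le c_3\int\rho v^2$ on a subspace of codimension $O(1)$. On that subspace, \eqref{E:far} and Proposition~\ref{P:crest} give
\[
Q_\gamma(v)\ge\int_JV(1-c_3w)v^2-\iint_{J\times J}k_0vv\ge q_-(v|_J).
\]
Hence $\ind Q_\gamma\le\ind q_-+O(1)$.

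\smallskip
{\em Step 4: all Floquet exponents.} By \eqref{E:stieltjes}, $\M$ is a positive superposition of the resolvents $(s^2-\partial_x^2)^{-1}$. Each of these increases if the Floquet condition on $(-p,p)$ is replaced by the Neumann condition. The Neumann operator splits into an even and an odd part.

The even part is the periodic one, and contributes at most $\ind Q_0+1$ negative directions. The odd part has kernel $k_a=K_a(x-y)-K_a(x+y)$, where $K_a=\sum_j(-1)^jK(\cdot+2pj)$. By convexity, $0\le K_a\le K$ and $|K_a-K|\le2K(p)$ on $(0,p)$. Therefore $|k_a|\le2K(x-y)$, and
\[
k_a=K_0(x-y)-K_0(x+y)+O(\ell^{-1/2})\qquad(x,y\le\ell/2).
\]
Step 3 applies to $k_a$ with $\gamma=0$, using only the second case of \eqref{E:far}.

The convolution kernel of the resulting model form is the even function $e^{t/4}P(t)$, with $P$ as in Proposition~\ref{P:crest}. Its integral is strictly less than
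\[
\int e^{t/4}P(t)\cosh(t/4)\,dt=\int P=1 .
\]
So this model form is positive when $R_0$ is large, and the odd part has index $O(1)$.
\end{proof}

\subsection{Eigenvalues of the Bloch operators}
Let the wave be steep. We compare $\L_\tau$ with an operator whose eigenvalues are given by a minimax principle.

Fix a smooth nondecreasing function $\beta_0$, equal to $0$ on $[0,1/16]$ and to $1$ on $[1/8,\infty)$. Let $\beta$ be periodic with $\beta(x)=\ell^{1/2}\beta_0(|x|/\ell)$ for $|x|\le p$, and put $\widehat L=L+\beta$. By Lemma~\ref{L:hardy}, for odd periodic functions,
\begin{equation}\label{E:norms}
\langle\widehat L\varphi,\varphi\rangle\asymp\int V|\varphi|^2,\qquad
\|W\|_*^2:=\langle\widehat L^{-1}W,W\rangle\asymp\int|W|^2/V .
\end{equation}
On odd periodic functions with the norm $\|\cdot\|_*$, the operator $\mathcal T=(\widehat L\partial_x)^2$ is self-adjoint with compact resolvent. Its quadratic form is $-\langle\widehat LW',W'\rangle$. Denote its positive eigenvalues by $\mu_j^2$, with $\mu_j>0$.

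Reflection exchanges the root spaces of $\widehat L\partial_x$ at $\pm\lambda$. Hence the $\mu_j$ are precisely the unstable periodic eigenvalues of $\widehat L\partial_x$, and so of $\partial_x\widehat L$, with their algebraic multiplicities.

The number of $\mu_j>\gamma$ is the index of $\langle\widehat LW',W'\rangle+\gamma^2\|W\|_*^2$. By \eqref{E:norms}, this form is at least $Q_{\gamma/C}(W')$. It is at most $Q_{C\gamma}(W')$ when $W'$ is supported in $[0,\ell/16]$. Proposition~\ref{P:morse} yields
\begin{equation}\label{E:mu}
\#\{j:\mu_j>\gamma\}=\tfrac\omega\pi\Lambda(\gamma)+O(1).
\end{equation}

\begin{lemma}[Location of eigenvalues]\label{L:locate}
Let $0\le\theta\le1$, and let $\lambda$ be an eigenvalue of $\partial_x(L+\theta\beta)$ with any Floquet exponent. If $|\arg\lambda|\le\pi/3$ and $|\lambda|\ge C\ell^{-1/2}$, then $|\lambda-\mu_j|\lesssim\ell^{-1/2}$ for some $j$.
\end{lemma}

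\begin{proof}
If $p<1$, replace $x$, $V$, $\lambda$ by $x/p$, $V/\sqrt p$, $\lambda\sqrt p$. This preserves all that is used below, namely the bounds of Lemma~\ref{L:bounds}, \eqref{E:norms}, $|K^{(j)}(x)|\lesssim|x|^{-1/2-j}$ and $\alpha(\xi)\le|\xi|^{-1/2}$. So we may assume that $\ell=1$.

Let $v$ be an eigenfunction, $V_\theta=V+\theta\beta$, and $U=(V_\theta-\M)v/\lambda$. Then
\begin{equation}\label{E:U}
\lambda U=(V_\theta-\M)U',\qquad\re\lambda\,\|U\|^2=-\tfrac12\int_{-p}^pV_\theta'|U|^2 .
\end{equation}
Here norms are taken over $(-p,p)$, and we normalize $\|U\|=1$.

Take smooth, even, periodic cutoffs $\chi$ and $\chi_1$. On $[-p,p]$, let $\chi=1$ for $|x|\le1/32$ and $\chi=0$ for $|x|\ge1/16$, and let $\chi_1(x)=\chi(4x)$ near the origin, with $\chi_1=0$ for $|x|\ge1/64$. Let $W$ be the periodic function equal to $\chi U$ on $(-p,p)$. On that interval,
\begin{equation}\label{E:f}
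f:=\lambda W-\widehat LW'=-V\chi'U+[\M\partial_x,\chi]U+\M(W-\chi U)'.
\end{equation}
We claim that
\begin{equation}\label{E:fbound}
\int_{-p}^p|f|^2/V\lesssim1,\qquad\|f'\|\lesssim|\lambda| .
\end{equation}

The commutator has kernel $K'(x-y)(\chi(y)-\chi(x))$. It is bounded on $L^2$ and on $H^1$, and its kernel is smooth when either variable is within $1/64$ of a crest. The last term in \eqref{E:f} involves only points with $|x-y|\ge1/2$. Hence $\|f\|\lesssim1$, and $|f|\lesssim1$ for $|x|\le1/64$. This gives the first bound. Splitting $U=\chi_1U+g$ also gives $\|f'\|\lesssim1+\|g'\|$. By \eqref{E:U}, $\|(V_\theta-\M)g'\|\lesssim|\lambda|$. Since $V_\theta\gtrsim1$ on the support of $g$, and $\|\M g'\|\le\|g\|^{1/2}\|g'\|^{1/2}$, we get $\|g'\|\lesssim|\lambda|$. This proves \eqref{E:fbound}.

Denote even and odd parts by subscripts, and let $Z=\|W_o\|_*$. From \eqref{E:f},
\begin{equation}\label{E:system}
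\widehat LW_e'=\lambda W_o-f_o,\qquad\widehat LW_o'=\lambda W_e-f_e .
\end{equation}
The first equation and \eqref{E:norms} give $(\int V|W_e'|^2)^{1/2}\lesssim|\lambda|Z+1$. Since $W_e$ is supported near the crest and $1/V$ is integrable there,
\[
\|W_e\|_{L^\infty}\lesssim|\lambda|Z+1.
\]
Now $V_\theta'=\chi^2V'+O(1)$, the function $V'$ is odd, and $|V'|\lesssim1/V$. The identity in \eqref{E:U} therefore gives
\[
|\lambda|\lesssim1+\int|V'||W_e||W_o|\lesssim1+(|\lambda|Z+1)Z .
\]
Thus $Z\gtrsim1$ when $|\lambda|$ is large.

Eliminating $W_e$ from \eqref{E:system} gives
\[
(\lambda^2-\mathcal T)W_o=\lambda f_o+\widehat Lf_e' .
\]
By \eqref{E:norms} and \eqref{E:fbound}, the right side has $\|\cdot\|_*$ norm $O(|\lambda|)$. Since $\mathcal T$ is self-adjoint, $\lambda^2$ lies within $O(|\lambda|)$ of its spectrum. For large $|\lambda|$ with $|\arg\lambda|\le\pi/3$, the nearest point of the spectrum must be some $\mu_j^2$. Then $|\lambda-\mu_j|\lesssim|\lambda|/|\lambda+\mu_j|\le1$.
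\end{proof}

\subsection{Proof of Theorem~\ref{T:large} and Corollary~\ref{C:large}}
The identity in \eqref{E:U} and Lemma~\ref{L:bounds} give $\re\lambda\lesssim1/\e$ for every $\theta$ and $\tau$, whether or not the wave is steep.

The form $\langle Lv,v\rangle$ is conserved by the linearized flow. It therefore vanishes on any finite sum of unstable root spaces, where solutions decay as $t\to-\infty$. Such a sum meets $\ker L_\tau$ trivially, so its dimension is at most $\ind L_\tau$. By Proposition~\ref{P:morse},
\begin{equation}\label{E:total}
N_\tau(0)\le\tfrac\omega\pi\Lambda(0)+O(1).
\end{equation}
If the wave is not steep, then $\Lambda(0)=O(1)$ and \eqref{E:count} follows.

Let the wave be steep, and let $\gamma\ge C_2\ell^{-1/2}$ with $C_2$ large. By \eqref{E:mu}, the interval $[\gamma,2\gamma]$ contains $O(1)$ of the $\mu_j$. So it contains a point $\gamma'$ at distance $\gtrsim\gamma$ from all of them. By Lemma~\ref{L:locate}, for no $\theta$ and $\tau$ does $\partial_x(L+\theta\beta)$ have an eigenvalue on the boundary of
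\[
\Sigma=\{|\arg\lambda|<\pi/3,\ |\lambda|>\gamma'\}.
\]
The eigenvalues in $\Sigma$ are bounded, because $\re\lambda\lesssim1/\e$. After conjugation by $e^{i\k\tau x}$, these operators form a continuous family from $H^1$ to $L^2$ with compact resolvents. The total multiplicity in $\Sigma$ is thus independent of $(\theta,\tau)$. Evaluating it at $(\theta,\tau)=(1,0)$ and using \eqref{E:mu}, we find that every $\L_\tau$ has $\frac\omega\pi\Lambda(\gamma)+O(1)$ eigenvalues in $\Sigma$.

For $\gamma=C_2\ell^{-1/2}$ these account for all but $O(1)$ of the unstable eigenvalues, by \eqref{E:total}. By Lemma~\ref{L:locate} they satisfy $|\im\lambda|\lesssim\ell^{-1/2}$, and in $\Sigma$ we have $\re\lambda\asymp|\lambda|$. This proves the assertion about imaginary parts, and \eqref{E:count} for $\gamma\ge C_2\ell^{-1/2}$. For smaller $\gamma$, \eqref{E:count} follows from monotonicity and \eqref{E:total}.

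For $\tau=0$, an unstable eigenfunction satisfies $\lambda v_e=\partial_xLv_o$ and $\lambda v_o=\partial_xLv_e$. Hence
\[
\lambda\langle Lv_o,v_o\rangle=-\bar\lambda\langle Lv_e,v_e\rangle .
\]
If $\langle Lv_o,v_o\rangle=0$, then $Lv_o=0$ by \eqref{E:ground}, and so $v=0$. Therefore $\lambda/\bar\lambda$ is real, and $\lambda$ is real. This proves Theorem~\ref{T:large}.

For Corollary~\ref{C:large}, apply \eqref{E:count} with $\gamma=\e^{-1}e^{-(j\pm C')\pi/(2\omega)}$ and $C'$ large. For bounded $j$, the upper bound is $\re\lambda\le C/\e$.\qed

\end{document}
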